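\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aug}{\mathrm{Aug}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Nonfillable augmentations]{Nonfillable augmentations that the augmentation category cannot detect}
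\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 3$ we construct a Legendrian knot with an exact Lagrangian filling of genus $g$ and an automorphism of its moduli space of augmentations which takes the augmentation of the filling to one induced by no exact orientable filling. The automorphism lifts to the augmentation category over every field of characteristic $2$. The nonfillable augmentation satisfies Seidel's isomorphism and its $A_\infty$ refinement, and it lies on an algebraic torus along which Seidel's isomorphism holds with rank one local coefficients. This strengthens results of Etg\"u and of Gao and Rutherford. The obstruction comes from a $2$-step nilpotent quotient of the fundamental group of a filling.
\end{abstract}

\maketitle

\section{Introduction}

An embedded exact orientable Lagrangian filling $\Sigma$ of a Legendrian knot $\Lambda$ in the standard contact $3$-sphere induces an augmentation $\ep$ of the Chekanov--Eliashberg algebra. Suppose that $\Sigma$ has genus $g$ and Maslov class zero, and let $\K$ be a field of characteristic $2$. Then the following hold.
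\begin{enumerate}
\item[(i)] The knot has $tb=2g-1$, rotation number $0$ and slice genus $g$ \cite{Cha}.
\item[(ii)] There is Seidel's isomorphism $HC^\ep_*(\Lambda)\cong H_{1-*}(\Sigma;\K)$ \cite{E,DR}.
\item[(iii)] The $A_\infty$-algebra $\cB_\ep$ obtained by adding a unit to the linearized cochain complex is quasi-isomorphic to $C^*(S;\K)$, where $S$ is the closed surface of genus $g$ \cite{EkL}.
\item[(iv)] Rank one local systems $\rho$ on $\Sigma$ give an algebraic family of pairwise nonhomotopic augmentations $\ep_\rho$, parametrized by $(\K^*)^{2g}$ and containing $\ep$. In the augmentation category $\Aug_+(\Lambda;\K)$ of \cite{NRSSZ} they satisfy $H^*\Hom_+(\ep_\rho,\ep_{\rho'})\cong H^*(\Sigma;\rho^{-1}\otimes\rho')$ \cite{GR}.
\end{enumerate}
Ekholm, Honda and K\'alm\'an asked whether (ii) forces an augmentation to come from a filling \cite{EHK}. The first counterexamples, with $g=3$, are due to Etg\"u \cite{Et}. Gao and Rutherford \cite{GR} then found augmentations which satisfy (i)--(iii) but lie on no torus as in (iv). Over $\Z$ there are further examples, detected by torsion in linearized homology \cite{LN}.

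We show that (i)--(iv) together are still insufficient. Our knots are given by fronts, written as words from left to right with strands numbered from the top. The letter $\ell_i$ is a left cusp creating strands $i$ and $i+1$, and $\sigma_i$ is a crossing of these two strands. At the right end, strands $2i-1$ and $2i$ are joined by a cusp for every $i$. For $g\geq3$ let $\Lambda_g$ be the front
\begin{equation}\label{front}
\ell_1\ell_3\ell_5\,\sigma_2^{\,2g-5}\,\sigma_4\,\ell_5\,\sigma_4\;\ell_9\ell_{11}\,\sigma_{10}\,\ell_{11}\,\sigma_{12}\;W ,
\end{equation}
where, with $s_i=\sigma_{i+4}$,
$$
W=s_2s_6\cdot s_4s_3s_3s_5s_4\cdot(s_4s_5s_3s_4)(s_6s_7s_5s_6)^2(s_4s_5s_3s_4)\cdot s_4s_5s_4s_3s_3s_4\cdot s_2s_6
$$
is the braid in Fig.~(\ref{fig}).

\begin{theorem}\label{main}
For every $g\geq3$ the Legendrian knot $\Lambda_g$ has an exact orientable Lagrangian filling $\Sigma$ of genus $g$ and Maslov class zero. There is an affine variety $\cM_g$ over $\F_2$, with an automorphism $\Theta$ of order $5$, such that the following hold for every field $\K$ of characteristic $2$.
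\begin{enumerate}
\item The variety of augmentations of $\Lambda_g$ is $\cM_g\times\mathbb{A}^6$, and the homotopy classes of augmentations to $\K$ are the fibers over the points of $\cM_g(\K)$.
\item Every augmentation to $\K$ satisfies \textup{(ii)}, and every augmentation to $\F_2$ satisfies \textup{(iii)}. The action of $\Theta$ on $\cM_g(\K)$ is induced by an $A_\infty$ autoequivalence of $\Aug_+(\Lambda_g;\K)$.
\item $\Theta$ takes the class of the augmentation $\ep_\Sigma$ to the class of an augmentation $\ep$ to $\F_2$ which is not induced, even up to homotopy, by any exact orientable Lagrangian filling with any rank one local system over $\K$.
\end{enumerate}
In particular, $\ep$ is nonfillable and satisfies \textup{(i)--(iv)}.
\end{theorem}

Thus fillability of an augmentation is not an intrinsic property of the corresponding point of the moduli space and object of the augmentation category. We do not know whether it is determined by the full noncommutative dg-algebra, or whether a knot without any filling can satisfy (i)--(iv) over all $\K$. Our construction also says nothing about $g\leq2$.

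The examples were suggested by an observation of Shende, Treumann and Williams \cite{STW}: iterated Lagrangian disk surgery can get stuck when two attaching curves have intersections of opposite signs. They point out that a cluster chart might exist without being realized by their construction. For positive braids this does not happen, by Casals and Gao \cite{CG}. The variety $\cM_g$ has a cluster variety of type $A_2$ as a factor, and we show that two of its five charts are realized by no orientable filling at all. Newton polytopes, which enter the proof, were used to distinguish fillings in \cite{CSC}.

In Sec.~(\ref{lin}) we compute the augmentations of $\Lambda_g$ and their linearized invariants, and construct $\Sigma$. We also find that over $\F_2$ condition (iii) always follows from (ii); Rem.~(\ref{etgu}) discusses how this bears on \cite{Et}. In Sec.~(\ref{obs}) we prove that $\ep$ is nonfillable, by showing that a filling would solve the equations for an augmentation in a quantum torus.

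\section{Linearized contact homology of $\Lambda_g$}\label{lin}

All rings have characteristic $2$. We recall the Chekanov--Eliashberg algebra $(\cA,\partial)$ of a front whose right cusps are all at its right end \cite{Che,Ng,Si}. It is freely generated over $\F_2$ by the crossings, the right cusps and a noncommuting invertible element $t$ of degree $0$. Right cusps have degree $1$. The degree of a crossing is the Maslov potential of the upper strand minus that of the lower strand, taken just to its left.

Each generic vertical line carries a strictly upper triangular matrix $M$ over $\cA$, indexed by the strands, with $\partial M=M^2$. A left cusp $\ell_i$ inserts two rows and columns whose only nonzero entry is $M_{i,i+1}=1$. At a crossing $z$ of strands $i,i+1$ we have $\partial z=M_{i,i+1}$. To pass the crossing, set this entry to zero and replace $M$ by $B(z)^{-1}MB(z)$, where
$$
B(z)=\mat{z}{1}{1}{0},\qquad B(z)^{-1}=\mat{0}{1}{1}{z}
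$$
act on strands $i,i+1$. The differential of the $i$-th right cusp is $M_{2i-1,2i}+1$, except that for the top cusp it is $M_{12}+t$. Modulo the ideal generated by the image of $\partial$, a crossing simply conjugates $M$.

A \emph{solution} in a ring $R$ is a homomorphism $\cA\to R$ which kills the image of $\partial$ and all generators of nonzero degree. An augmentation is a solution in a field. An \emph{$(\ep,\ep')$-derivation} is a linear map $\Omega:\cA\to\K$, supported in degree $-1$, with $\Omega(uv)=\Omega(u)\ep'(v)+\ep(u)\Omega(v)$. The augmentations $\ep$ and $\ep'$ are \emph{homotopic} if $\ep+\ep'=\Omega\partial$ for such an $\Omega$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=0.4,yscale=0.42]
\foreach \i [count=\x] in {2,6,4,3,3,5,4,4,5,3,4,6,7,5,6,6,7,5,6,4,5,3,4,4,5,4,3,3,4,2,6}{
 \foreach \j in {1,...,8}{
  \pgfmathtruncatemacro{\k}{\j+(\j==\i)-(\j==\i+1)}
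  \draw (\x-1,-\j) to[out=0,in=180] (\x,-\k);
 }
}
\foreach \j in {1,3,5,7}{
 \draw (31,-\j) to[out=0,in=180] (32.3,-\j-0.5);
 \draw (31,-\j-1) to[out=0,in=180] (32.3,-\j-0.5);
}
\foreach \p [count=\j] in {2,1,2,1,1,0,1,0}{\node[left] at (0,-\j) {\scriptsize $\p$};}
\end{tikzpicture}
\caption{The braid $W$ on strands $5,\dots,12$, with Maslov potentials and right cusps.}
\label{fig}
\end{figure}

The braid $W$ induces the same permutation as $s_4$. This transposition and the crossings before $W$ join the seven left cusps along a tree, so $\Lambda_g$ is a knot. It has a Maslov potential with values $(4,3,3,2,2,1,2,1,1,0,1,0,0,-1)$ just before $W$. Put $n=2g-5$. From left to right, we name the crossings before $W$ as $w_1,\dots,w_n,\kappa_1,\dots,\kappa_4$, and those of $W$ as
$$
y_1,y_2;\quad z_1,a_1,b_1,\beta_2,\beta_1;\quad \Gamma,\ \Gamma',\ Y,\ \Psi;\quad \alpha_1,\alpha_2,z_2,a_2,b_2,z_3;\quad y_1',y_2' .
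$$
Each of $\Gamma,\Gamma',Y,\Psi$ is a $2\times2$ matrix formed by the four crossings of a block $s_is_{i+1}s_{i-1}s_i$. They are arranged so that the product of the four matrices $B(\cdot)$ is $\smat{\Gamma}{I}{I}{0}$, and likewise for the other blocks. The six generators in $y_1,y_2,Y$ have degree $-1$, the six in $y_1',y_2',\Gamma'$ have degree $1$, and the other $n+23$ crossings have degree $0$. There are seven right cusps, so $tb=n+4=2g-1$.

For elements $u_1,u_2,\dots$ of a ring, define the continuants
$$
P_i=P_{i-1}u_i+P_{i-2},\qquad P'_i=u_iP'_{i-1}+P'_{i-2},\qquad P_0=P_0'=1,\quad P_{-1}=P'_{-1}=0 .
$$
By induction,
\begin{equation}\label{cont}
P_iP'_{i-1}=P_{i-1}P'_i .
\end{equation}
We write $P(u)$ and $P'(u)$ for the last continuants of a finite sequence $u$. For instance, $P(\zeta_1,\zeta_2,\zeta_3)=\zeta_1+\zeta_3+\zeta_1\zeta_2\zeta_3$. When a solution is given, we denote the images of the generators by the same letters.

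\begin{lemma}\label{elim}
Consider a solution for $\Lambda_g$ in a subring $R$ of a division ring, such that $h=\kappa_3$ is central. Then there are $\zeta=(\zeta_1,\zeta_2,\zeta_3)\in R^3$ and $a,b\in R$ such that $x=1+ab$ and $x'=1+ba$ are units and
\begin{gather}
P'(\zeta)=1,\qquad P(\zeta)=x^{-1}P'(w)\,x',\qquad P(w)=t, \label{rel}\\
R\,\zeta_1+R\,(1+\zeta_2\zeta_1)\,x'=R. \label{unimod}
\end{gather}
They are given by formulas which commute with ring homomorphisms.
\end{lemma}

\begin{proof}
Over $R$, a one-sided inverse of a square matrix is two-sided. The three right cusps not involving the strands of $W$ give
\begin{equation}\label{outer}
P(w)=t,\qquad P'(w)\kappa_1\kappa_2=1,\qquad \kappa_4\kappa_3=1 ,
\end{equation}
so all $\kappa_i$ are units. From now on, number the strands of $W$ by $1,\dots,8$. After $y_1,y_2$ their potentials are $(2,2,1,1,1,1,0,0)$. On these strands the nonzero blocks of $M$ are a $2\times4$ block $T_+E$ and a $4\times2$ block $FT_-$, where
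$$
T_+=\mat{\kappa_2}{1}{0}{\kappa_1},\qquad T_-=\mat{\kappa_3}{1}{0}{\kappa_4},\qquad E=(I\ \ 0),\qquad F=\begin{pmatrix}0\\ I\end{pmatrix}.
$$
A crossing $z$ among the middle four strands replaces $E$ by $EB(z)$ and $F$ by $B(z)^{-1}F$. After the next five crossings, $E=(U\ \ Q)$ and $F=\binom{D}{X}$ with
$$
U=\mat{1+a_1b_1}{a_1\beta_1}{z_1b_1}{z_1\beta_1+\beta_2},\quad Q=\mat{a_1}{0}{z_1}{1},\quad D=\mat{a_1}{0}{0}{1},\quad X=\mat{1+b_1a_1}{\beta_1}{z_1}{\beta_2}.
$$
After the block $\Gamma$ we have $E=(U\Gamma+Q\ \ U)$ and $F=\binom{X}{D+\Gamma X}$. The differentials of the crossings in $\Gamma'$ impose $D=\Gamma X$. As $F$ has a left inverse, $X$ is invertible, and $EF=0$ gives
\begin{equation}\label{neck}
\Gamma=DX^{-1},\qquad Q=UDX^{-1}.
\end{equation}
After the block $\Psi$ we therefore have $E=(U\ \ 0)$ and $F=\binom{0}{X}$, whatever the value of $\Psi$.

Let $\alpha$ be the row $(\alpha_1,\alpha_2)$, and let
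$$
c=(c_1,c_2)^T=(z_1,\ 1+b_1a_1+z_2z_1)^T
$$
be the first column of $B(z_2)^{-1}X$. For $i=1,2$ put $(p_i,p_i')=U_{i2}\,\alpha B(z_2)$ and $f_i=U_{i1}a_2+p_i$. After $z_2$, the $i$-th row of $E$ is $(U_{i1},p_i,p_i',U_{i2})$. The first column of $F$ begins with $(0,c_1,c_2)$, and the last row of $F$ is $\alpha X$. Passing $a_2,b_2,z_3$, we find that $y_1',y_2'$ and the remaining four cusps impose exactly the equations $\alpha X=(0,h)$ and
\begin{align}
f_2b_2&=z_1b_1, & 1+a_1b_1+f_1b_2&=\kappa_2^{-1}, \label{e1}\\
f_2z_3+p_2'&=\kappa_1^{-1}, & z_1+b_2a_2z_1+z_3c_2&=h^{-1}. \label{e2}
\end{align}

Let $\lambda,\lambda'$ be the rows of $X^{-1}$, so that $\alpha=h\lambda'$. Put $\mu=(\mu_1,\mu_2)=a_1\lambda B(z_2)$, which satisfies $\mu c=a_1$. By (\ref{neck}) and centrality of $h$, we have $(p_i,p_i')=h\,(Q_iB(z_2)+U_{i1}\mu)$, where $Q_i$ is the $i$-th row of $Q$. Define
\begin{equation}\label{change}
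s=h^{-1}a_2+\mu_1,\quad u=z_2+b_1s,\quad a=a_1+sz_1,\quad b=b_1+hub_2,\quad v=z_3+z_1b\mu_2 .
\end{equation}
Then $f_1=h(s+a_1u)$ and $f_2=h(1+z_1u)$. The first equation in (\ref{e1}) is equivalent to
\begin{equation}\label{bs}
hb_2=z_1b,\qquad b_1=(1+uz_1)b .
\end{equation}
Substituting, we obtain
\begin{align*}
c_2&=1+b_1a+uz_1=(1+uz_1)x',\\
1+a_1b_1+f_1b_2&=1+ab=x,\\
f_2z_3+p_2'&=h\big((1+z_1u)z_3+z_1+z_1b_1\mu_2\big)=hP(z_1,u,v),\\
z_1+b_2a_2z_1+z_3c_2&=z_1+z_1b(sz_1+\mu c)+vc_2=P'(z_1,u,v)\,x' .
\end{align*}
So $x=\kappa_2^{-1}$ and $e=x'h$ are units. Set $\zeta=(z_1e,\ e^{-1}u,\ ve)$. Then (\ref{rel}) follows from (\ref{e2}) and (\ref{outer}). Finally, $c_1=\zeta_1e^{-1}$ and $c_2=x'(1+\zeta_2\zeta_1)$ form a column of an invertible matrix. Hence $Rc_1+Rc_2=R$, and multiplying on the right by $x'$ gives (\ref{unimod}).
\end{proof}

In a commutative ring (\ref{unimod}) is automatic. It is the source of the obstruction in Sec.~(\ref{obs}).

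\begin{lemma}\label{free}
If $\ep,\ep'$ are augmentations of $\Lambda_g$ and $\Omega$ is an $(\ep,\ep')$-derivation with $\Omega\partial=0$, then $\Omega=0$.
\end{lemma}

\begin{proof}
All of $\ep,\ep',\Omega$ vanish on the ideal generated by the image of $\partial$, so we may treat crossings as conjugations. Between $y_1$ and $y_1'$ we have $M_{12}=\kappa_2y_1$, and so $\partial M_{13}=\kappa_2y_1M_{23}$. Thus $\Omega(y_1)\ep'(M_{23})=0$. The value $\ep'(M_{23})$ is $\kappa_1z_1$ just after $a_1$, and $\kappa_1h(1+z_1u)$ just after $a_2$. These are not both zero, so $\Omega(y_1)=0$.

Just after $y_2$, the middle $4\times4$ block of $\Omega(M)$ now has a single possibly nonzero entry, $\ep(\kappa_3)\Omega(y_2)$, in position $(3,4)$. Five crossings later, its entries in positions $(3,2)$ and $(4,2)$ are this scalar times the first column of $\ep(X)$. Since $M$ is upper triangular and $\ep(X)$ is invertible, $\Omega(y_2)=0$.

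Consequently, just after the crossings $Y$ the middle block of $\Omega(M)$ is $\smat{0}{J}{0}{0}$ with $J=\ep(XT_-)\Omega(Y)$. After the crossings $\Psi$ its lower left corner is $J$. Hence $J=0$ and $\Omega(Y)=0$.
\end{proof}

Let $V_m\subset\mathbb{A}^m$ be the hypersurface $P=1$, and set
$$
\cM_g=V_3\times\{ab\neq1\}\times\mathbb{G}_m^2\times V_n .
$$
By Lem.~(\ref{elim}), an augmentation $\ep$ determines the point $\pi(\ep)=(\zeta;\,a,b;\,h,\delta;\,w)$ of $\cM_g$, where $\delta=\det X$.

\begin{proposition}\label{moduli}
The variety of augmentations of $\Lambda_g$ is isomorphic to $\cM_g\times\mathbb{A}^6$, with $\pi$ as the first projection. Two augmentations to $\K$ are homotopic if and only if they have the same image under $\pi$.
\end{proposition}

\begin{proof}
A point of $\cM_g$ determines $x,z_1,u,v$. It also determines $t=1$, $\kappa=(x,x^{-1},h,h^{-1})$, the values $b_1,b_2$ by (\ref{bs}), and the nonzero column $c=(z_1,(1+uz_1)x)^T$. Choose $s$, $s'$ and the four entries of $\Psi$ freely. Then (\ref{change}) gives $a_1$ and $z_2$. The general second column of $X$ with $\det X=\delta$ is
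$$
(\beta_1,\beta_2)^T=B(z_2)\big(\delta\,(x^{-1},u)^T+s'c\big).
$$
This determines $\Gamma,\alpha,\mu$, and then $a_2,z_3$ by (\ref{change}). The identities in the proof of Lem.~(\ref{elim}) show that all equations hold, and that each augmentation arises once. This proves the first claim.

We may check the second over $\overline{\K}$, since $\ep+\ep'=\Omega\partial$ is a linear system for the six values of $\Omega$ on $y_1,y_2,Y$. Given $\ep$ and any six values, this equation defines $\ep'=\ep_\Omega$ one generator at a time, from left to right. Inductively $\ep_\Omega\partial=\ep\partial+\Omega\partial^2=0$, so $\ep_\Omega$ is an augmentation. It depends algebraically on $(\ep,\Omega)$.

We claim that $\pi(\ep_\Omega)=\pi(\ep)$. The generators $w_i,\kappa_i,b_2$ and all entries $M_{i,i+1}$ are cycles. So $w,h,x,b_2,z_1,f_2$ have the same values for $\ep$ and $\ep_\Omega$. From $\partial M=M^2$ we get
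$$
\ep(M)\,(I+\Omega(M))=(I+\Omega(M))\,\ep_\Omega(M).
$$
Hence the block $XT_-$ changes by unipotent matrices on either side, and $\delta$ is preserved. Where $z_1f_2b\neq0$, these values determine $u,b,a$, and then $v$ by $P(\zeta)=1$. This open set is dense, as $V_3$ and $\{ab\ne1\}$ are irreducible. The claim follows.

For fixed $\ep$, the map $\Omega\mapsto\ep_\Omega$ is therefore a morphism from $\mathbb{A}^6$ to a fiber of $\pi$, which is another $\mathbb{A}^6$. It is injective by Lem.~(\ref{free}), hence surjective by the Ax--Grothendieck theorem.
\end{proof}

We use the following facts about the unital $A_\infty$-category $\Aug_+$ of a knot \cite[Secs.~4--5]{NRSSZ}.
\begin{itemize}
\item The complex $\Hom_+(\ep,\ep')$ has a basis element of degree $|z|+1$ for each crossing or right cusp $z$, an element $t^+$ of degree $1$ dual to $t$, and an element $e^+$ of degree $0$, which is the unit if $\ep=\ep'$. The elements of the first kind span the bilinearized cochain complex $\Hom_-(\ep,\ep')$.
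\item $H^i\Hom_+(\ep,\ep')$ is dual to $H^{2-i}\Hom_-(\ep',\ep)$. In particular $HC^\ep_*\cong H^{1-*}\Hom_+(\ep,\ep)$.
\item Two augmentations are isomorphic exactly when they are homotopic, and this happens exactly when some cocycle of degree $0$ has a nonzero coefficient of $e^+$.
\end{itemize}

\begin{proposition}\label{ext}
For augmentations $\ep,\ep'$ of $\Lambda_g$ to $\K$, the space $H^*\Hom_+(\ep,\ep')$ is supported in degrees $0$ and $1$. Its dimensions there are $(1,2g)$ if $\ep$ and $\ep'$ are homotopic, and $(0,2g-1)$ otherwise. Every permutation of $\cM_g(\K)$ is induced by an $A_\infty$ autoequivalence of $\Aug_+(\Lambda_g;\K)$.
\end{proposition}

\begin{proof}
The complexes live in degrees $0,1,2$. Lem.~(\ref{free}) says that $\Hom_-$ has no nonzero cocycles of degree $0$. So $H^2\Hom_+=0$, and $H^0\Hom_+$ is as stated. The Euler characteristic is $-tb=1-2g$, which determines $H^1$.

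Take a strictly unital minimal model of a skeleton of the category \cite[Ch.~I]{Se}. A product of elements of degree $1$ has degree $2$ and vanishes. So the only nonzero products are those with a unit, and any permutation of the objects extends to an automorphism.
\end{proof}

\begin{proposition}\label{fill}
$\Lambda_g$ has an exact orientable Lagrangian filling $\Sigma$ of genus $g$ and Maslov class zero.
\end{proposition}

\begin{proof}
We use the isotopy, saddle and disk cobordisms of \cite{EHK} to remove the crossings from left to right. Suppose that the leftmost crossing has degree $0$ and that its strands come from different left cusps. Move one of these cusps next to the crossing, pinch at the position of this cusp just beyond the crossing, and undo the resulting kink by a Reidemeister I move. This deletes the crossing by one saddle which respects the Maslov potential.

Delete the $n+4$ crossings before $W$ in this way. By commuting distant crossings, write $W$ as
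$$
s_4\,[s_2s_3]\,s_3\,[s_6s_5]\,s_4\,[s_4s_5s_6s_7]\,[s_3s_4s_5s_6]\,[s_6s_5s_4s_3]\,[s_7s_6s_5s_4]\,s_4\,[s_5s_6]\,s_4\,s_3\,[s_3s_2]\,s_4 .
$$
When its turn comes, each bracket is a strand passing across a left cusp or two nested left cusps, and Reidemeister II moves remove it. The pairing of the eight strands by left cusps changes as follows:
\begin{gather*}
12|34|56|78\to14|23|56|78\to14|23|58|67\to18|23|47|56\to18|27|36|45\\
\to18|23|47|56\to14|23|58|67\to14|23|56|78\to12|34|56|78 .
\end{gather*}
Each of the seven other letters is deleted by a saddle. We are left with seven unlinked standard unknots, which bound disjoint disks. Thus $\chi(\Sigma)=7-(n+11)=1-2g$.
\end{proof}

It remains to check (iii). The next argument is a successive approximation of the kind used for Demushkin groups \cite{La}.

\begin{proposition}\label{ainf}
Let $\ep$ be an augmentation to $\F_2$ of any Legendrian knot with rotation number $0$, and suppose that $\ep$ satisfies \textup{(ii)} for a surface of genus $g$. Then the quasi-isomorphism type of $\cB_\ep$ depends only on $g$.
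\end{proposition}

\begin{proof}
Put the front in plat position. First, every solution in a matrix ring over a commutative ring has $\det t=1$. Indeed, on each vertical line $M$ defines a based acyclic complex, graded by the Maslov potential. Its Reidemeister torsion is $1$ after the left cusps and is unchanged by crossings. At the right end the complex is filtered by the right cusps, so its torsion is $(\det t)^{\pm1}$.

Let $\widehat\cA$ be the completion of $\cA$ at $\ep$, with $t-1$ as one of its free generators. Its linear part is dual to the span of the basis elements of $\Hom_+(\ep,\ep)$ other than $e^+$. So its homology is $\F_2^{2g}$, in degree $0$. Passing to a minimal model gives a continuous dg-algebra map from $\widehat\cA$ to the ring $T$ of noncommutative power series in $2g$ variables, which is an isomorphism on linearized homology. Let $\bar t$ be the image of $t$.

Adjoin to both algebras a generator $\gamma$ with $\partial\gamma=t-1$. The maps
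$$
\widehat\cA/(t-1)\longleftarrow\widehat\cA\langle\!\langle\gamma\rangle\!\rangle\longrightarrow T\langle\!\langle\gamma\rangle\!\rangle
$$
are isomorphisms on linearized homology, so they are dual to $A_\infty$ quasi-isomorphisms. The algebra on the left defines $\cB_\ep$. It is therefore enough to show that $\bar t$ is unique up to an automorphism of $T$.

Call a series with constant term $1$ \emph{special} if its determinant is $1$ whenever the variables are replaced by $z$ times matrices over $\F_2$, with $z$ nilpotent. Special series form a group, and $\bar t$ is special. By the first paragraph, so is its image under any automorphism of $T$.

If $1+r+\cdots$ is special and $r$ is its lowest nonconstant homogeneous part, then $r$ has trace zero on all matrices. This forces $r$ to be a sum of commutators. To see this, write a word of length $\deg r$ as $m^k$ with $m$ not a proper power, and take the adjacency matrices of an oriented cycle whose edges spell $m$. A word of that length then has trace $1$ if it is a cyclic rotation of $m^k$, and trace $0$ otherwise. So the coefficients of $r$ sum to zero over every class of cyclic rotations.

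Thus $\bar t$ has no linear part, and its quadratic part is alternating. That part is dual to the product $H^1\cB_\ep\otimes H^1\cB_\ep\to H^2\cB_\ep$, which is nondegenerate by the duality theorem of \cite{CEKSW}. So it equals $\sum_i[\xi_i,\eta_i]$ in suitable variables.

Suppose that two such series $\bar t,\bar t'$ agree in degrees below $d\geq3$. The part of degree $d$ of $\bar t'\bar t^{-1}$ is a sum of commutators, hence of the form $\sum_i[\xi_i,u_i]+[v_i,\eta_i]$. After the substitution $\xi_i\mapsto\xi_i+v_i$, $\eta_i\mapsto\eta_i+u_i$ in $\bar t$, the two series agree in degree $d$ as well. The composites of these substitutions converge.
\end{proof}

\section{The augmentation $\ep$ is not induced by a Lagrangian filling}\label{obs}

The geometric input is the following form of functoriality, due to Ekholm, Honda and K\'alm\'an \cite{EHK}. See \cite[Sec.~2.3]{GR} for the version with fundamental group coefficients.

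\begin{theorem}\label{ehk}
An exact orientable Lagrangian filling $\Sigma'$ of a Legendrian knot induces a homomorphism $\Phi:\cA\to\F_2[\pi_1\Sigma']$ which kills the image of $\partial$ and the generators of odd degree, and sends $t$ to a boundary loop. The augmentation induced by a local system $\rho:\pi_1\Sigma'\to\K^*$ is $\rho\circ\Phi$.
\end{theorem}

Fix such a filling $\Sigma'$ of $\Lambda_g$, with any Maslov class. It has genus $g$ by \cite{Cha}, so $\Pi=\pi_1\Sigma'$ is free of rank $2g$. All generators of $\cA$ have degree $0$ or $\pm1$, so $\Phi$ is a solution. Recall that free groups and torsion-free nilpotent groups are orderable. Their group rings over $\F_2$ are therefore domains whose only units are the group elements. By (\ref{outer}), $h=\Phi(\kappa_3)$ belongs to $\Pi$.

We now make $h$ central. Let $L$ be the torsion-free part of $H_1(\Sigma';\Z)/\langle[h]\rangle$. The commutator subgroup of $\Pi/[\Pi,[\Pi,\Pi]]$ is $\bigwedge^2H_1(\Sigma';\Z)$. Dividing by the kernel of its map to $\bigwedge^2L$ gives a torsion-free nilpotent group $G$. Write $\bar\gamma\in L$ for the class of $\gamma\in G$, and $q^\tau$ for the central element of $G$ corresponding to $\tau\in\bigwedge^2L$.

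The ring $R=\F_2[G]$ is a Noetherian domain, so it embeds in a division ring. It is graded by $L$, and homogeneous elements $r,r'$ of degrees $v,v'$ satisfy
$$
rr'=q^{v\wedge v'}r'r .
$$
In particular $h$ is central, and Lem.~(\ref{elim}) provides $\zeta,a,b$ in $R$ and $x,x'\in G$.

The \emph{Newton polytope} of a nonzero $r\in R$ is the convex hull of the degrees of its components. For a generic linear functional $\phi$ on $L\otimes\R$, let $\lt(r)$ be the component on whose degree $\phi$ is largest. Under multiplication, leading terms multiply and Newton polytopes add.

\begin{lemma}\label{tau}
We have $P(\zeta)=q^\tau$, where $\tau\in\bigwedge^2L$ is decomposable and primitive, and $\tau\wedge\bar x'\neq0$.
\end{lemma}

\begin{proof}
For any sequence in $R$, we claim that $P_i$ and $P'_i$ vanish together, and that otherwise $\lt(P_i)=q^{\eta_i}\lt(P'_i)$. Here $\eta_i$ lies in the second exterior power of the group generated by the degrees $v_j$ of the nonzero $\lt(P_j)$, $1\leq j\leq i$. If $P_{i-1}\neq0$, this follows by induction from (\ref{cont}), with $\eta_i=\eta_{i-1}+v_{i-1}\wedge v_i$. If $P_{i-1}=0$, then $P_i=P_{i-2}$ and $P_i'=P_{i-2}'$. By the normal form for integral bivectors, $\eta_{2k+1}$ is a sum of $k$ decomposable bivectors.

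The boundary loop gives $t=q^\omega$, where $\omega$ is the image in $\bigwedge^2L$ of $\sum_{i=1}^g e_i\wedge e_i'$ for a symplectic basis of $H_1(\Sigma';\Z)$. As $P(w)=t$, we get $P'(w)=q^{\omega-\eta}$, with $\eta$ a sum of $g-3$ decomposable bivectors.

Next, $x'=q^{\bar x\wedge\xi}x$ for some $\xi\in L$. This is clear if $a=0$, and otherwise follows by taking leading terms in $xa=ax'$. By (\ref{rel}), $P(\zeta)=q^\tau$ with
$$
\omega=\tau+\xi\wedge\bar x+\eta .
$$
Since $P'(\zeta)=1$, the first paragraph shows that $\tau$ is decomposable.

So $\omega$ is a sum of $g-1$ decomposable bivectors, and $\omega^g=0$. Hence $[h]\neq0$. We may choose the symplectic basis so that $[h]$ is a multiple of $e_1$, which shows that $\omega^{g-1}/(g-1)!$ is primitive. But this element is the wedge product of the $g-1$ summands, among which are $\tau$ and $\xi\wedge\bar x$. As $\bar x'=\bar x$, the lemma follows.
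\end{proof}

Put $\theta=q^\tau$, and define, with indices in $\Z/5$,
$$
(A_1,\dots,A_5)=(\zeta_1,\ 1+\zeta_2\zeta_1,\ \zeta_2,\ 1+\zeta_3\zeta_2,\ \zeta_3).
$$
Apply (\ref{cont}) to $\zeta$ and to its reverse. Since $P(\zeta)=\theta$ and $P'(\zeta)=1$, we get $1+\zeta_1\zeta_2=\theta A_2$ and $1+\zeta_2\zeta_3=\theta A_4$. It follows that
\begin{equation}\label{pent}
\begin{aligned}
A_5A_2&=1+A_1, &\qquad A_2A_5&=1+\theta^{-1}A_1,\\
A_1A_3&=1+\theta A_2, & A_3A_1&=1+A_2,\\
A_2A_4&=\theta^{-1}+A_3, & A_4A_2&=\theta^{-1}+\theta^{-1}A_3,\\
A_3A_5&=1+\theta A_4, & A_5A_3&=1+A_4,\\
A_4A_1&=1+A_5, & A_1A_4&=1+\theta^{-1}A_5 .
\end{aligned}
\end{equation}
Up to normalization, these are the quantum exchange relations of type $A_2$ \cite{BZ}. The following lemma is proved at the end of this section.

\begin{lemma}\label{units}
For some $j\in\Z/5$, both $A_j$ and $A_{j+1}$ are units of $R$.
\end{lemma}

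\begin{proposition}\label{key}
The index $j$ in Lem.~(\ref{units}) is neither $3$ nor $4$.
\end{proposition}

\begin{proof}
By (\ref{unimod}), $RA_1+RA_2x'=R$. If $A_3,A_4$ are units, then (\ref{pent}) gives
$$
RA_2=R(1+A_3),\qquad RA_1=R(1+A_5)=R(1+A_3+\theta A_4),
$$
and we set $(\gamma_1,\gamma_2,\gamma_3)=(A_3,\theta A_4,x')$. If $A_4,A_5$ are units, then
$$
RA_1=R(1+A_5),\qquad RA_2=R(1+A_1)=R(1+A_5+A_4),
$$
and we set $(\gamma_1,\gamma_2,\gamma_3)=(A_5,A_4,x'^{-1})$. In both cases $\gamma_i\in G$, and there are $r,r'\in R$ with
\begin{equation}\label{one}
r\,(1+\gamma_1)\gamma_3+r'\,(1+\gamma_1+\gamma_2)=1 .
\end{equation}

Computing $A_{i-1}A_{i+1}A_{i-1}$ in two ways from (\ref{pent}) gives
\begin{equation}\label{qcomm}
A_{i-1}A_i=\theta A_iA_{i-1}.
\end{equation}
So $\bar\gamma_1\wedge\bar\gamma_2=\pm\tau$, and the classes $\bar\gamma_1,\bar\gamma_2,\bar\gamma_3$ are linearly independent by Lem.~(\ref{tau}). Their pairwise wedge products are then independent too. Hence the $\gamma_i$ generate a free $2$-step nilpotent subgroup $G_0$ of rank $3$. Discarding from $r$ and $r'$ the group elements outside $G_0$, we may assume that (\ref{one}) holds in $\F_2[G_0]$.

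Let $\nu\in\F_4$ satisfy $1+\nu+\nu^2=0$. On the $\F_4$-vector space with basis $m_i$, $i\in\Z/3$, set
$$
\gamma_1m_i=\nu^im_i,\qquad \gamma_2m_i=\nu^2m_i,\qquad \gamma_3m_i=m_{i-1}.
$$
All commutators are scalars, so this is a representation of $G_0$. Both $(1+\gamma_1)\gamma_3$ and $1+\gamma_1+\gamma_2$ annihilate $m_1$, contradicting (\ref{one}).
\end{proof}

The same formulas define functions $A_1,\dots,A_5$ on $V_3$, and hence on $\cM_g$.

\begin{corollary}\label{nofill}
An augmentation of $\Lambda_g$ with $A_2=A_5=0$, or with $A_1=A_3=0$, is not homotopic to one induced by an exact orientable Lagrangian filling with a rank one local system.
\end{corollary}

\begin{proof}
A rank one local system on $\Sigma'$ defines a homomorphism $R\to\K$. By Lem.~(\ref{elim}), it takes the elements $A_i$ to the values of the functions $A_i$ at the induced augmentation. By Lem.~(\ref{units}) and Prop.~(\ref{key}), one of $A_5A_1$, $A_1A_2$, $A_2A_3$ is nonzero there. These values are homotopy invariant by Prop.~(\ref{moduli}).
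\end{proof}

\begin{proof}[Proof of Thm.~(\ref{main})]
The filling is given by Prop.~(\ref{fill}), and part (1) is Prop.~(\ref{moduli}).

The functions $A_i$ identify $V_3$ with the subvariety of $\mathbb{A}^5$ defined by $A_{i-1}A_{i+1}=1+A_i$ for $i\in\Z/5$. Shifting the indices gives an automorphism of order $5$ of $V_3$, and hence of $\cM_g$. The five points of $V_3(\F_2)$ are the cyclic shifts of $(1,0,1,1,0)$. Let $\Theta$ be the power of the shift which takes the $V_3$-coordinate of $\pi(\ep_\Sigma)$ to $(1,0,1,1,0)$. Choose an augmentation $\ep$ to $\F_2$ over $\Theta\pi(\ep_\Sigma)$. It is nonfillable by Cor.~(\ref{nofill}). In particular $\Theta$ is not the identity, so it has order $5$. This proves part (3).

Part (2) follows from Prop.~(\ref{ext}) and Prop.~(\ref{ainf}), since $\ep_\Sigma$ satisfies (iii). Condition (i) holds because $\Sigma$ exists.

For (iv), the morphism $\rho\mapsto\pi(\ep_{\Sigma,\rho})$ is injective by \cite[Prop.~1.2]{GR}. Compose it with $\Theta$ and with the constant section of $\cM_g\times\mathbb{A}^6\to\cM_g$ through $\ep$. This gives a torus of pairwise nonhomotopic augmentations containing $\ep$. The dimensions in Prop.~(\ref{ext}) are those of $H^*(\Sigma;\rho^{-1}\otimes\rho')$.
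\end{proof}

\begin{remark}\label{etgu}
Prop.~(\ref{ainf}) also applies to the augmentations of \cite{Et}, so they satisfy (iii). Their algebras $\cB_\ep$ are shown there to be nonformal over $\F_2$. This conflicts with the lemma of that paper on the formality of $C^*(S;\F_2)$. The auxiliary algebra $\widehat C$ in the arXiv proof of that lemma is not associative: in its notation, $(\ep_2\psi_1)\varphi_1\neq0=\ep_2(\psi_1\varphi_1)$.

The main theorem of \cite{Et} is nevertheless correct, by a simpler form of the argument above. Given a filling, work in $\Pi/[\Pi,[\Pi,\Pi]]$ and use the generators named as in \cite{Et}. The units $x_0=1+b_1b_4$, $y_0=1+b_2b_5$ and $w_0=1+b_3b_6$ are group elements. As in Lem.~(\ref{tau}), the remaining relations give $\omega=\bar x_0\wedge\xi_1+\bar y_0\wedge\xi_2+\bar w_0\wedge\xi_3$ for some $\xi_i$. So $\bar x_0$ is primitive, and $b_1b_4=1+x_0$ forces $b_1$ or $b_4$ to be a unit. The augmentation in question vanishes on both.
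\end{remark}

\begin{proof}[Proof of Lem.~(\ref{units})]
No $A_i$ is zero. Otherwise the expressions in (\ref{pent}) for $A_iA_{i+2}$ and $A_{i+2}A_i$ would both vanish, forcing $\theta=1$.

Let $\Delta_i$ be the Newton polytope of $A_i$. For generic $\phi$, let $v_i$ be the vertex of $\Delta_i$ at which $\phi$ is largest. By (\ref{qcomm}), $v_i\wedge v_{i+1}=\tau$. As $\tau$ is primitive, $(v_i,v_{i+1})$ is a basis of the rank two lattice $N=\{v\in L:v\wedge\tau=0\}$, and all these bases have the same orientation. In particular, every vertex of every $\Delta_i$ is a primitive vector of $N$.

Consider the convex functions $d_i(\phi)=\max_{\Delta_i}\phi$ on the plane dual to $N\otimes\R$. Since $v_i\neq0$, leading terms do not cancel in (\ref{pent}). Hence
\begin{equation}\label{trop}
d_{i-1}+d_{i+1}=\max(0,d_i)
\end{equation}
at generic points, and by continuity everywhere.

Let $C_j$ be the open convex cone $\{d_j<0,\ d_{j+1}<0\}$. Every generic $\phi$ lies in some $C_j$. Indeed, if $d_1,d_2>0$ then $d_5+d_3=0$, so some $d_i$ is negative. Then $d_{i-1}+d_{i+1}=0$, so one of its neighbors is negative too.

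Suppose that $C_j$ is nonempty. On it, $d_j=-d_{j+2}$ and $d_{j+1}=-d_{j-1}$ are both convex and concave. So they are evaluation at the vectors of a fixed basis $(v,v')$ of $N$, with $v\in\Delta_j$ and $-v\in\Delta_{j+2}$. The cone $C_j$ is open and closed in the quadrant $\{\phi(v)<0,\ \phi(v')<0\}$, hence equal to it. Let $(\rho_j,\rho_{j+1})$ be minus the basis dual to $(v,v')$.

Points near $\rho_{j+1}$ with $\phi(v)>0$ have $d_{j+1}<0<d_j$, and so lie in $C_{j+1}$. Thus all five cones are nonempty, and the vectors $\rho_i$, $i\in\Z/5$, are consistently defined. By (\ref{trop}),
$$
d_i(\rho_i)=-1,\qquad d_{i\pm1}(\rho_i)=0,\qquad d_{i\pm2}(\rho_i)=1 .
$$

The pairs $(\rho_i,\rho_{i+1})$ are bases of the dual lattice with the same orientation. So $\rho_{j-1}+\rho_{j+1}=k_j\rho_j$ with $k_j\in\Z$, and $\rho_{j-1}(v)=-k_j$. From $v\in\Delta_j$ we get $-k_j\leq d_j(\rho_{j-1})=0$. From $-v\in\Delta_{j+2}$ we get $k_j\leq d_{j+2}(\rho_{j-1})=1$. If all $k_j$ were $1$, the sequence $\rho_i$ would have period $6$ as well as $5$, and would be constant. So $k_j=0$ for some $j$.

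For this $j$ we have $d_j(\pm\rho_{j+1})=0$, so $\Delta_j$ lies on the line $\R v$. Its vertices are primitive and $\rho_j\leq-1$ on it. Hence $\Delta_j=\{v\}$, that is, $A_j$ is homogeneous. Taking leading terms in (\ref{pent}) for generic $\phi\in C_j$ shows that $A_j\,\lt(A_{j+2})$ is a power of $\theta$. So $A_j$ is a unit.

Finally, by (\ref{pent}), $\Delta_{j-1}+\Delta_{j+1}$ is the primitive segment from $0$ to $v$. One of $A_{j-1},A_{j+1}$ is therefore homogeneous. Its product with a component of the other is a power of $\theta$, so it is a unit as well.
\end{proof}

\end{document}
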